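\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Sp}{\mathrm{Sp}(4,\R)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the birth of unstable eigenvalues in the nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask where eigenvalues with positive real part can be born when the nonlinear Dirac equation, in any dimension $n$, is linearized along a family of solitary waves. We prove that they never arrive from infinity. Between the embedded thresholds $\pm\jj(m+|\omega|)$ they are born only from eigenvalues, with no rate of decay required of the potential. For $n\ge5$ and sufficient decay, the same holds at the thresholds. Beyond the thresholds such births were thought to be impossible. We show that they can occur exactly at the virtual levels, and that for $0<|\omega|<m$ every point beyond the thresholds is a birth point in the Soler model with a suitable smooth nonlinearity. This sharpens one part of a theorem of Boussa\"{\i}d and Comech and disproves the other.
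\end{abstract}

\section{Introduction}

This article is about the way in which solitary waves of the nonlinear Dirac equation become linearly unstable. We work with the Soler model \cite{Sol70},
\begin{equation}\label{nld}
\jj\p_t\psi=D_m\psi-f(\psi^*\beta\psi)\beta\psi,
\qquad \psi(x,t)\in\C^N,\quad x\in\R^n,\quad n\ge1,
\end{equation}
where $f\in C^1(\R)$ is real and $f(0)=0$. Let $\phi_\omega e^{-\jj\omega t}$ be a solitary wave. To first order, a perturbation $(\phi_\omega+\rho)e^{-\jj\omega t}$ satisfies
\begin{equation}\label{lin}
\jj\p_t\rho=(D_m-\omega-f(\tau)\beta)\rho-2f'(\tau)\beta\phi_\omega\Re(\phi_\omega^*\beta\rho),
\qquad \tau=\phi_\omega^*\beta\phi_\omega .
\end{equation}
Written for $(\Re\rho,\Im\rho)$, this equation has the generator $JL$ with $L=D_m-\omega+V$. Here $D_m$ acts on spinors of twice the size, $V$ is hermitian, and $J$ represents multiplication by $-\jj$. The wave is \emph{spectrally stable} if $JL$ has no spectrum with positive real part. The essential spectrum is $\{\lambda\in\jj\R:|\lambda|\ge m-|\omega|\}$. Its two branches overlap beyond the \emph{embedded thresholds} $\pm\jj(m+|\omega|)$.

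For small amplitude waves, spectral stability and instability were proved in \cite{BC19} and \cite{CGG14}, depending on the nonlinearity. For large waves much of the evidence is numerical; see \cite{BkC12} and, for a related model, \cite{JKC26}. To carry stability along a family of waves, one must know where eigenvalues can enter the right half-plane. The basic reference is the paper of Boussa\"{\i}d and Comech \cite{BC16}, whose statements we cite by their numbers in the version of May 21, 2016. There are four possibilities for a birth point $\lambda_0$.

\begin{enumerate}
\item
\emph{Infinity.} This scenario is expected in \cite[Section 1]{BC16} never to occur, and is excluded there when $V\to0$ in the nonrelativistic limit. We exclude it for continuous short range potentials of any size (Theorem~\ref{thm-infinity}). The closest earlier result is the high energy estimate of Erdo\u{g}an, Goldberg and Green \cite{EGG19} for $D_m+V$. It essentially covers $\omega=0$, but not the nondecaying matrix term $\omega J$.

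\item
\emph{Between the embedded thresholds.} By \cite[Theorem 2.15]{BC16}, $\lambda_0$ is then an eigenvalue if $V=O(|x|^{-1-\varepsilon})$. We remove the rate of decay and add a condition on the Krein signature (Theorem~\ref{thm-between}).

\item
\emph{The embedded thresholds.} These points are left out of \cite[Theorem 2.15]{BC16}, and bifurcations from them are observed in one dimension \cite{BPZ98}. We show that for $n\ge5$ and $V=O(|x|^{-2-\varepsilon})$ such a bifurcation requires an eigenvalue (Theorem~\ref{thm-between}).

\item
\emph{Beyond the embedded thresholds.} There are no eigenvalues here, and \cite[Theorem 2.15, Remark 2.18]{BC16} assert that there are no bifurcations either; the assertion is recalled in \cite{BC19}. We show that it is false. Theorem~\ref{thm-beyond} gives the correct criterion. Theorem~\ref{thm-soler} shows that such bifurcations occur for \eqref{nld} itself, in every dimension and at any prescribed point.
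\end{enumerate}

The reason for the last phenomenon is that the two overlapping branches have opposite Krein signatures, so that their fluxes can cancel. Eigenvalues emerge in a similar way from spectral singularities of the Zakharov--Shabat system \cite{KS03}; see also the continuum Hamiltonian Hopf bifurcation in \cite{HM13}.

The results are stated in Section~\ref{sect-results}. Section~\ref{sect-high} contains the high energy estimate. Section~\ref{sect-bif} treats bifurcations for general potentials, and Section~\ref{sect-soler} constructs the solitary waves.

\subsection{Notations}

We write $D=-\jj\nabla$ and $D_m=\alpha\cdot D+\beta m$ with $m>0$, where $\alpha^1,\dots,\alpha^n,\beta$ are anticommuting hermitian matrices with square one. The $L^2$ product $\jap{\cdot,\cdot}$ is antilinear in the first argument, and $\jap x=(1+|x|^2)^{1/2}$. The space $L^2_s$ has the norm $\norm u_s=\norm{\jap x^su}_{L^2}$, and $H^k_s$ is the corresponding Sobolev space. A potential is a measurable matrix-valued function, and
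\[
\norm V_{(a)}=\norm{\jap x^aV}_{L^\infty}.
\]

\section{Main results}\label{sect-results}

Let $J$ be a skew-adjoint matrix with $J^2=-1$ and $[J,D_m]=0$. For $\omega\in[-m,m]$ set
\[
L(\omega,V)=D_m-\omega+V,\qquad\text{with domain }H^1 .
\]
Put $S=\jj J$, $\Pi^\pm=(1\pm S)/2$ and $\zeta^\pm=\Pi^\pm\zeta$. We always write $\lambda=-\jj z$, so that
\[
JL-\lambda=J(L-zS),\qquad \Re\lambda=\Im z .
\]
For $\Im z>0$ the free resolvent is
\begin{equation}\label{r0}
R_0(\omega,z)=(D_m-\omega-zS)^{-1}=(D_m-\omega-z)^{-1}\Pi^++(D_m-\omega+z)^{-1}\Pi^- .
\end{equation}
For real $z$, the symbol $R_0(\omega,z)$ denotes the boundary value from $\Im z>0$.

\subsection{Absence of bifurcations from infinity}

\begin{theorem}[High energy estimate]\label{thm-infinity}
Let $n\ge1$, $a>1$ and $s>1/2$. Let $V$ be continuous, not necessarily hermitian, with $\norm V_{(a)}<\infty$. There are $\Lambda_0,C,\delta>0$ such that
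\[
\norm u_{-s}\le C\norm{(JL(\omega,V')-\lambda)u}_s,\qquad\forall u\in H^1,
\]
whenever $\omega\in[-m,m]$, $\norm{V'-V}_{(a)}\le\delta$, and $\lambda\in\C$, $|\lambda|\ge\Lambda_0$. In particular, all eigenvalues of these operators lie in the disc $|\lambda|<\Lambda_0$.
\end{theorem}

\begin{remark}
Suppose that $\omega\mapsto\jap x\phi_\omega$ is continuous with values in the bounded continuous functions. Then the potential in \eqref{lin} is continuous in $x$, and it is continuous in $\omega$ for the norm $\norm\cdot_{(2)}$. So the point spectrum stays bounded on compact pieces of the family.
\end{remark}

Theorem~\ref{thm-infinity} is proved in Section~\ref{sect-high}.

\subsection{Bifurcations of eigenvalues from the essential spectrum}

In the next two theorems $V_j$ and $V$ are hermitian, $\omega_j\to\omega$ in $[-m,m]$, and we consider sequences
\begin{equation}\label{seq}
\lambda_j\in\sigma_{\mathrm p}(JL(\omega_j,V_j)),\qquad\Re\lambda_j>0,\qquad
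\lambda_j\to\lambda_0=-\jj z_0\in\jj\R .
\end{equation}

\begin{theorem}[Bifurcations up to the embedded thresholds]\label{thm-between}
Assume \eqref{seq}.
\begin{enumerate}
\item
Let $n\ge1$. Let $V:H^1\to L^2$ be compact, and let $\norm{V_j-V}_{H^1\to L^2}\to0$. If $|\omega\pm z_0|<m$ for one of the signs, then $\lambda_0$ is an eigenvalue of $JL(\omega,V)$, with an eigenvector satisfying $\norm{\zeta^\mp}\le\norm{\zeta^\pm}$.
\item
Let $n\ge5$ and $a>2$. Let $\norm V_{(a)}<\infty$ and $\norm{V_j-V}_{(a)}\to0$. If $|\lambda_0|\le m+|\omega|$, then $\lambda_0$ is an eigenvalue of $JL(\omega,V)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 applies to every bounded $V$ tending to zero at infinity. Its condition on $z_0$ says that $|\lambda_0|<m+|\omega|$, with $\lambda_0\ne0$ if $|\omega|=m$. The inequality parallels the role of negative Krein signature for the Schr\"odinger equation \cite{CPV05}. Part 2 includes all the points left out of \cite[Theorem 2.15]{BC16}.
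\end{remark}

\begin{definition}
Let $\norm V_{(a)}<\infty$ with $a>1$, and fix $s\in(1/2,a/2)$. A point $\lambda_0=-\jj z_0\in\jj\R$ with $|z_0|>m+|\omega|$ is a \emph{virtual level} of $JL(\omega,V)$ if there is a nonzero $\zeta\in L^2_{-s}$ with
\begin{equation}\label{virtual}
\zeta=-R_0(\omega,z_0)V\zeta .
\end{equation}
\end{definition}

\begin{theorem}[Bifurcations beyond the embedded thresholds]\label{thm-beyond}
Let $n\ge1$ and $a>1$. Let $V$ be hermitian with $\norm V_{(a)}<\infty$, and let $\lambda_0\in\jj\R$, $|\lambda_0|>m+|\omega|$.
\begin{enumerate}
\item
If \eqref{seq} holds with $\norm{V_j-V}_{(a)}\to0$, then $\lambda_0$ is a virtual level of $JL(\omega,V)$.
\item
Conversely, let $\lambda_0$ be a virtual level. Then every $\lambda$ near $\lambda_0$ with $\Re\lambda>0$ is an eigenvalue of $JL(\omega,V+B_\lambda)$ for some hermitian $B_\lambda\in C_c^\infty$. The $B_\lambda$ lie in a fixed finite-dimensional space and tend to zero as $\lambda\to\lambda_0$.
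\end{enumerate}
\end{theorem}

\begin{remark}
The term ``virtual level'' and the analogous equivalence for general, nonselfadjoint perturbations are from \cite{BC21}. What is new here is that hermitian multiplication operators suffice in Part 2, so that the Hamiltonian structure is preserved.
\end{remark}

These two theorems are proved in Section~\ref{sect-bif}.

\subsection{Bifurcations beyond the embedded thresholds in the Soler model}

\begin{theorem}[Every point is a birth point]\label{thm-soler}
Let $n\ge1$, $0<|\omega_0|<m$ and $\Lambda>m+|\omega_0|$. There exist a real $f\in C^\infty(\R)$ vanishing near zero, an open interval $I\ni\omega_0$, solitary waves $\phi_\omega e^{-\jj\omega t}$, $\omega\in I$, of \eqref{nld}, and a smooth function $\lambda:I\to\C$ with the following properties.
\begin{enumerate}
\item
The profiles $\phi_\omega(x)$ are smooth in $(x,\omega)$ and decay exponentially. The potentials in \eqref{lin} are smooth in $(x,\omega)$ and supported in a fixed ball.
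\item
One has $\lambda(\omega_0)=\jj\Lambda$ and $\Re\lambda'(\omega_0)\ne0$.
\item
Whenever $\Re\lambda(\omega)>0$, the number $\lambda(\omega)$ is an eigenvalue of the linearization at $\phi_\omega e^{-\jj\omega t}$. The point $\jj\Lambda$ is not an eigenvalue at $\omega=\omega_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These examples satisfy all the hypotheses of \cite[Theorem 2.15]{BC16} and violate its conclusion. Remark~\ref{rem-sign} locates the error in that proof. They also show that the range $|\lambda_0|\le m+|\omega|$ in Theorem~\ref{thm-between} cannot be enlarged.

Our nonlinearities are built for the purpose. We do not decide whether such bifurcations occur for pure powers, and we do not characterize bifurcations from the thresholds when $n\le4$.
\end{remark}

Theorem~\ref{thm-soler} is proved in Section~\ref{sect-soler}.

\section{High energy estimates}\label{sect-high}

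We use a positive commutator with a bounded exponential weight, in the spirit of \cite{Doi96}. As in \cite{EGG19}, waves are separated by their direction of propagation; here $2n$ directions are enough.

\begin{proposition}\label{prop-high}
Let $s>1/2$ and $A>0$. There is $C=C(n,m,s,A)$ with the following property. For each $V\in C_c^\infty$ with $\norm V_{(2s)}\le A$ there is $\Lambda_0$ such that
\[
\norm u_{-s}\le C\norm{(L(\omega,V)-zS)u}_s,\qquad
\forall u\in H^1,\quad\omega\in[-m,m],\quad|z|\ge\Lambda_0 .
\]
\end{proposition}

Theorem~\ref{thm-infinity} follows at once. Decreasing $s$, we may assume $2s<a$. Then $\jap x^{2s}V$ is continuous and vanishes at infinity, so $V$ is a limit of $C_c^\infty$ potentials in the norm $\norm\cdot_{(2s)}$. Take $A=\norm V_{(2s)}+1$. The constant $C$ depends on the approximating potential only through $A$, and a perturbation of norm at most $1/(2C)$ can be absorbed in the left-hand side.

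\begin{proof}[Proof of Proposition~\ref{prop-high}]
The operator $S(D_m-\omega)$ is self-adjoint, so the estimate is immediate for $|\Im z|\ge A+1$. Otherwise, multiply $L-zS$ by $\pm S$, where $\pm$ is the sign of $\Re z$. This gives
\[
P=\tilde\alpha\cdot D+B+W-h^{-1}-\jj\gamma,\qquad h=|\Re z|^{-1},\quad|\gamma|\le A+1 .
\]
Here $\tilde\alpha^j=\pm S\alpha^j$ are again anticommuting hermitian matrices with square one, $B=\pm S(m\beta-\omega)$ is constant and hermitian, and $W=\pm SV$. Below, $C$ depends only on $n,m,s,A$, while $C_V$ may depend on $V$. We assume $Pu\in L^2_s$.

For a unit vector $e$, put $D_e=e\cdot D$ and $\tilde\alpha_e=e\cdot\tilde\alpha$. For $\chi\in C_c^\infty(\R)$ one has $\chi(hD_e)u(x)=\int\check\chi(t)u(x-hte)\,dt$ with $\check\chi$ a Schwartz function. By Minkowski's inequality, $\chi(hD_e)$ is bounded on $L^2_{\pm s}$ uniformly in $h\le1$. In the same way, for positive weights $w_1,w_2$,
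\begin{equation}\label{comm}
|F(x)-F(x')|\le|x-x'|\jap{x-x'}^sw_1(x)w_2(x')
\quad\Longrightarrow\quad
\norm{w_1^{-1}[F,\chi(hD_e)]u}\le C_\chi h\norm{w_2u}.
\end{equation}
Set $c=1/(4\sqrt n)$.

\medskip\noindent{\bf Step 1.}
Let $t=x\cdot e$, and let $v\in H^1$ have Fourier support in $\{c\le h\,\xi\cdot e\le3\}$. We claim that, for small $h$,
\begin{equation}\label{one-dir}
\norm{\jap t^{-s}v}\le C\norm{\jap t^sPv}.
\end{equation}
Choose $\sigma=\pm1$ with $\sigma\gamma\ge0$, let $K=8(A+1)/c$, and put
\[
\theta(t)=\exp\Big(-\sigma K\int_0^t\jap{t'}^{-2s}dt'\Big),\qquad
p=\theta^{1/2}\jap t^{-s},\qquad\tilde v=pv,\qquad F_v=\theta^{1/2}\jap t^sPv .
\]
The function $\theta$ is bounded above and below, $\theta'=-\sigma Kp^2$, and $|p'|\le Cp$. Integration by parts gives
\[
-\sigma\Im\jap{\theta v,(P-W)v}=\frac K2\jap{\tilde v,\tilde\alpha_e\tilde v}+|\gamma|\norm{\theta^{1/2}v}^2 .
\]
Since $|W|\le A\jap t^{-2s}$, it follows that
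\begin{equation}\label{upper}
\frac K2\jap{\tilde v,\tilde\alpha_e\tilde v}\le A\norm{\tilde v}^2+\norm{\tilde v}\norm{F_v}.
\end{equation}

We now bound the left-hand side from below. By the definition of $P$,
\[
\tilde v=h\tilde\alpha\cdot D\tilde v+r,\qquad\norm r\le Ch(\norm{\tilde v}+\norm{F_v}).
\]
The anticommutation relations give $\Re\jap{\tilde v,\tilde\alpha_e\,\tilde\alpha\cdot D\tilde v}=\jap{\tilde v,D_e\tilde v}$. Choose $b\ge c/2$ with $b-1\in C_c^\infty(\R)$ and $b(\xi)=\xi$ on $[c,3]$. Then $hD_ev=b(hD_e)v$. Applying \eqref{comm} with $F=p$, $w_1=C$ and $w_2=p$, we get
\[
\norm{hD_e\tilde v-b(hD_e)\tilde v}\le Ch\norm{\tilde v}.
\]
Together these yield
\[
\jap{\tilde v,\tilde\alpha_e\tilde v}\ge(c/2-Ch)\norm{\tilde v}^2-Ch\norm{\tilde v}\norm{F_v}.
\]
For small $h$, this and \eqref{upper} give $(A+1)\norm{\tilde v}^2\le A\norm{\tilde v}^2+2\norm{\tilde v}\norm{F_v}$, which proves \eqref{one-dir}.

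\medskip\noindent{\bf Step 2.}
Take $\chi\in C_c^\infty((c,3))$ equal to one on $[2c,2]$. Let $e$ run over the $2n$ vectors $\pm e_1,\dots,\pm e_n$, and put $v_e=\chi(hD_e)u$. Then $Pv_e=\chi(hD_e)Pu+[W,\chi(hD_e)]u$. Since $W\in C_c^\infty$, we may use \eqref{comm} with $w_1=w_2=C_V\jap x^{-s}$. By \eqref{one-dir} and $\jap t\le\jap x$,
\[
\norm{v_e}_{-s}\le C\norm{Pu}_s+C_Vh\norm u_{-s}.
\]
Put $u_0=\prod_e(1-\chi(hD_e))u$. Then $\norm{u-u_0}_{-s}\le C\sum_e\norm{v_e}_{-s}$.

The symbol $\prod_e(1-\chi(\xi\cdot e))$ vanishes for $1/2\le|\xi|\le2$. Its product $Q(\xi)$ with $(\tilde\alpha\cdot\xi-1)^{-1}$ is therefore bounded with all its derivatives, and $Q(hD)$ is bounded on $L^2_{-s}$ uniformly in $h\le1$. Hence
\[
\norm{u_0}_{-s}=\norm{Q(hD)(h\tilde\alpha\cdot D-1)u}_{-s}\le Ch(\norm{Pu}_s+\norm u_{-s}).
\]
Altogether $\norm u_{-s}\le C\norm{Pu}_s+C_Vh\norm u_{-s}$, and it remains to take $h\le1/(2C_V)$.
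\end{proof}

\section{Bifurcations of eigenvalues from the essential spectrum}\label{sect-bif}

\subsection{Results on the limiting absorption principle}

We use four known facts.

\begin{enumerate}
\item[(F1)]
For $s>1/2$, the resolvent $(D_m-E)^{-1}:L^2_s\to H^1_{-s}$ extends continuously in norm from either half-plane $\pm\Im E>0$ to $\R\setminus\{\pm m\}$ \cite{Agm75}. If $n\ge5$ and $s>1$, it also extends continuously to $E=\pm m$, with the symmetric value $(D_m+E)(-\Delta)^{-1}$ \cite{Jen80}. Both follow from the results for $-\Delta$, since $(D_m-E)^{-1}=(D_m+E)(-\Delta+m^2-E^2)^{-1}$.

\item[(F2)]
Let $E\in\R$, $|E|>m$, and $G\in L^2_s$ with $s>1/2$. The flux
\[
\Phi_E(G)=\Im\jap{G,(D_m-E-\jj0)^{-1}G}
\]
is a positive multiple of the squared norm of $(\alpha\cdot\xi+\beta m+E)\hat G(\xi)$ on the sphere $|\xi|^2=E^2-m^2$. If it vanishes, then $(D_m-E\mp\jj0)^{-1}G\in L^2_{s-1}$. This is \cite[Theorem 3.2]{Agm75} applied to $(D_m+E)\jap D^{-1}G$.

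\item[(F3)]
If $V$ is bounded, a solution of $(L-zS)u=0$ that vanishes on a ball vanishes identically \cite{HP76,Jer86}.

\item[(F4)]
If $V$ is bounded and $V=o(1/|x|)$, then $JL$ has no eigenvalues $\lambda\in\jj\R$ with $|\lambda|>m+|\omega|$ \cite[Lemma 2.9, Theorem 2.10]{BC16}.
\end{enumerate}

We set $\Phi_E=0$ for $|E|\le m$.

\begin{lemma}\label{lem-limit}
Assume \eqref{seq}, with $V$ hermitian, $\norm V_{(a)}<\infty$ and $\norm{V_j-V}_{(a)}\to0$. Suppose either that $1/2<s<a/2$ and $|\omega\pm z_0|\ne m$, or that $n\ge5$ and $1<s<a/2$. Then $R_0(\omega,z_0)V$ is compact on $L^2_{-s}$, and \eqref{virtual} has a nonzero solution $\zeta\in L^2_{-s}$. Moreover, $G=-V\zeta$ satisfies
\begin{equation}\label{balance}
\Phi_{\omega+z_0}(G^+)=\Phi_{\omega-z_0}(G^-).
\end{equation}
\end{lemma}

\begin{proof}
By (F1), $R_0(\omega,z_0)V$ maps $L^2_{-s}$ into $H^1_{-s'}$ for some $s'<s$, so it is compact. Also by (F1), it is the norm limit of $R_0(\omega_j,z_j)V_j$. Eigenvectors normalized in $L^2_{-s}$ satisfy $\zeta_j=-R_0(\omega_j,z_j)V_j\zeta_j$, so a subsequence converges to a nonzero solution of \eqref{virtual}.

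In \eqref{r0}, the energies $\omega+z$ and $\omega-z$ approach the real axis from opposite sides. Hence
\[
\Im\jap{G,R_0(\omega,z_0)G}=\Phi_{\omega+z_0}(G^+)-\Phi_{\omega-z_0}(G^-).
\]
The left-hand side equals $-\Im\jap{V\zeta,\zeta}=0$.
\end{proof}

\begin{remark}\label{rem-sign}
The proof of \cite[Lemma 5.9]{BC16} represents both components of $\zeta$ by the same boundary value of the resolvent. This produces the sum of the two fluxes in place of their difference, and leads to the conclusion that both vanish. Only \eqref{balance} is true. The result (F4) does not depend on that lemma.
\end{remark}

\subsection{Bifurcations up to the embedded thresholds}

\begin{proof}[Proof of Theorem~\ref{thm-between}]
For Part 1 we follow \cite[Lemma 5.5]{BC16}, with compactness in place of weighted estimates. Let $\zeta_j$ be eigenvectors of unit $L^2$ norm. The imaginary part of $\jap{\zeta_j,(L-z_jS)\zeta_j}=0$ gives $\jap{\zeta_j,S\zeta_j}=0$, that is, $\norm{\zeta_j^+}^2=\norm{\zeta_j^-}^2=1/2$.

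Being relatively compact, $V$ has relative bound zero, so $(\zeta_j)$ is bounded in $H^1$. Along a subsequence, $\zeta_j\rightharpoonup\zeta$ in $H^1$ and $V_j\zeta_j\to V\zeta$ in $L^2$. Thus $(L-z_0S)\zeta=0$. For the sign with $|\omega\pm z_0|<m$,
\[
\zeta_j^\pm=-(D_m-(\omega_j\pm z_j))^{-1}\Pi^\pm V_j\zeta_j
\]
converges in $L^2$. So $\norm{\zeta^\pm}^2=1/2$, while $\norm{\zeta^\mp}^2\le1/2$ by weak convergence.

For Part 2 we may assume, by Part 1, that neither of the energies $\omega\pm z_0$ lies in $(-m,m)$. Since $|z_0|\le m+|\omega|$, at least one of them has modulus $m$. Take $\zeta$ and $G$ from Lemma~\ref{lem-limit}, with $1<s<a/2$. By \eqref{balance}, both fluxes vanish. If one of the energies has modulus greater than $m$, then (F2) puts the corresponding component of $\zeta$ in $L^2_{s-1}\subset L^2$.

For the components at a threshold we use the Stein--Weiss inequality \cite{SW58}. It says that $|x|^{-b_1}|D|^{-b_1-b_2}|x|^{-b_2}$ is bounded on $L^2$ if $b_1,b_2<n/2$ and $b_1+b_2>0$. For $n\ge5$ it implies that $(D_m\pm m)(-\Delta)^{-1}$ maps $L^2_b$ to $L^2_{b-2}$ when $1\le b\le2$. So if $\zeta\in L^2_{-b}$ with $0<b\le s$, then $G\in L^2_{2s-b}$, and hence $\zeta\in L^2_{-b'}$ with $b'=\max(b-(2s-2),0)$. After finitely many steps $\zeta\in L^2$, and the equation gives $\zeta\in H^1$.
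\end{proof}

\subsection{Bifurcations beyond the embedded thresholds}

\begin{proof}[Proof of Theorem~\ref{thm-beyond}]
Part 1 is contained in Lemma~\ref{lem-limit}. For Part 2, let $\zeta\ne0$ solve \eqref{virtual}, and write $R_0=R_0(\omega,z_0)$. We claim that the real-linear map
\begin{equation}\label{onto}
(\dot\zeta,B)\mapsto(1+R_0V)\dot\zeta+R_0B\zeta,\qquad\dot\zeta\in L^2_{-s},\quad B=B^*\in C_c^\infty,
\end{equation}
is onto $L^2_{-s}$.

Since $R_0V$ is compact, the range is closed and of finite codimension. If it is not the whole space, it is annihilated by $\Re\jap{F,\cdot}$ for some nonzero $F\in L^2_s$. Put $\tilde\zeta=R_0^*F$. Taking $B=0$ gives $F=-V\tilde\zeta$, so $\tilde\zeta\ne0$ and $\tilde\zeta=-R_0^*V\tilde\zeta$. Both $\zeta$ and $\tilde\zeta$ solve $(L-z_0S)u=0$. By elliptic regularity they lie in $W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$, and they are continuous.

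Taking $\dot\zeta=0$ gives $\Re\jap{\tilde\zeta,B\zeta}=0$ for all $B$, that is, $\zeta\tilde\zeta^*+\tilde\zeta\zeta^*=0$ pointwise. On a ball where $\zeta\ne0$ this forces $\tilde\zeta=\jj\mu\zeta$ with a real function $\mu$. The two equations then give $(\alpha\cdot\nabla\mu)\zeta=0$. As $|(\alpha\cdot\nabla\mu)\zeta|=|\nabla\mu||\zeta|$, the function $\mu$ is constant. By (F3), $\tilde\zeta=\jj\mu\zeta$ on all of $\R^n$, and $\mu\ne0$.

Thus $\zeta=R_0G=R_0^*G$ with $G=-V\zeta$. It follows that $\jap{G^\pm,\zeta^\pm}$ are real, so both fluxes vanish. By (F2), $\zeta\in L^2_b$ with $b\ge-s$ implies $\zeta\in L^2_{b+2s-1}$. Iterating, we get $\zeta\in L^2$, which contradicts (F4). This proves the claim.

The map \eqref{onto} remains onto when $B$ is restricted to a suitable finite-dimensional space. It is the derivative at $(\zeta,0,z_0)$, with respect to $(\zeta',B)$, of
\[
\zeta'+R_0(\omega,z)(V+B)\zeta' .
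\]
This expression is polynomial in $(\zeta',B)$, with coefficients continuous in $z$ for $\Im z\ge0$. The implicit function theorem gives zeros $(\zeta_z,B_z)\to(\zeta,0)$ as $z\to z_0$. For $\Im z>0$ one has $\zeta_z\in H^1$, so $\zeta_z$ is an eigenvector.
\end{proof}

\section{Bifurcations beyond the embedded thresholds in the Soler model}\label{sect-soler}

We now prove Theorem~\ref{thm-soler}. Complex conjugation turns \eqref{nld} into the same equation with the matrices $(\bar\alpha,-\bar\beta)$ and the nonlinearity $f(-\tau)$, and it reverses the sign of $\omega$. So we may assume $\omega_0>0$.

Our $f$ will vanish for small values of its argument and be constant for large ones. The wave then consists of a core of large radius $R$, a wall of fixed thickness, and a free tail. Weak resonant oscillations in the wall, as in a Bragg grating, let us prescribe how it mixes the two branches. As $R$ varies, the phases accumulated in the core move a zero of the Evans function across the real axis.

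\subsection{Radial reduction}

Fix a unit spinor $\xi_0$ with $\beta\xi_0=\xi_0$. We identify a pair $(b_1(r),b_2(r))^T$ with the spinor $b_1\xi_0+\jj b_2r^{-1}(\alpha\cdot x)\xi_0$, where $r=|x|$. Then $\beta$ acts as $\sigma_3=\operatorname{diag}(1,-1)$, and $\alpha\cdot D$ acts as
\[
\mathcal D=\mathcal J\p_r+\frac{n-1}r\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
A real pair $\varphi=(v,u)^T$ that is regular at the origin and decays at infinity is the profile of a solitary wave if
\begin{equation}\label{profile}
\big(\mathcal D+(m-f(\tau))\sigma_3-\omega\big)\varphi=0,\qquad\tau=v^2-u^2 .
\end{equation}
This equation implies
\begin{equation}\label{tau}
\tau'=-4\omega uv+2(n-1)u^2/r .
\end{equation}
Put $w=(v,-u)^T$ and $E_\pm=\omega\pm z$. The function $\rho=Z_+e^{-\jj zt}+\overline{Z_-}e^{\jj\bar zt}$ solves \eqref{lin} if
\begin{equation}\label{radial}
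\big(\mathcal D+(m-f(\tau))\sigma_3-E_\pm\big)Z_\pm=f'(\tau)\,ww^T(Z_++Z_-).
\end{equation}
So if $\Re z\ne0$ and \eqref{radial} has a nonzero solution $Z=(Z_+,Z_-)$ that is regular at the origin and decays exponentially, then $-\jj z$ and $\jj\bar z$ are eigenvalues of the linearization.

For a constant mass $M$, the equation $(\mathcal D+M\sigma_3-E)Z=0$ has the solutions
\begin{equation}\label{bessel}
r^{-\nu}\Big(\mathcal C_\nu(kr),\ \frac k{E+M}\,\mathcal C_{\nu+1}(kr)\Big)^T,\qquad
\nu=\frac n2-1,\quad k^2=E^2-M^2 .
\end{equation}
The choice $\mathcal C_\nu=J_\nu$ is regular at the origin, and the choice $\mathcal C_\nu=H^{(1)}_\nu$ decays if $\Im k>0$. We use two classical facts \cite[\S\S7.2, 15.41]{Wat44}. First, for $|\arg x|\le\pi/2$ the functions $H_\nu^{(1,2)}(x)$ equal $(2/\pi x)^{1/2}e^{\pm\jj(x-\nu\pi/2-\pi/4)}$ times factors that are smooth in $1/x$ up to $1/x=0$, where they equal one. Second, if $j_1<j_2<\dots$ are the positive zeros of $J_\nu$, then
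\begin{equation}\label{ml}
\frac{J_{\nu+1}(x)}{J_\nu(x)}=\sum_{i\ge1}\frac{2x}{j_i^2-x^2}.
\end{equation}

\subsection{The wall}

In this subsection $\omega=\omega_0$ and $z=\Lambda$. We drop the term $(n-1)/r$ and call the variable $y\ge0$.

A \emph{wall} is a real compactly supported function $g\in C^\infty([0,\infty))$ with $g\le m-\omega_0$ everywhere and $g=m-\omega_0$ near $y=0$. Let $\varphi$ be a decaying solution of \eqref{profile} with $g(y)$ in place of $f(\tau)$. The ratio $\eta=u/v$ satisfies
\begin{equation}\label{riccati}
\eta'=(m+\omega_0)(\eta^2-\eta_0^2)+g(1-\eta^2),\qquad
\eta_0=\Big(\frac{m-\omega_0}{m+\omega_0}\Big)^{1/2}\in(0,1),
\end{equation}
with $\eta=\eta_0$ for large $y$. We have $\eta'=2\omega_0>0$ at $\eta=1$, and $\eta'\le C\eta^2$ because $g\le m-\omega_0$. Integrating towards $y=0$, we find $0<\eta<1$ throughout. Hence $\tau>0$ and $\tau'=-4\omega_0uv<0$. So the relation $f(\tau(y))=g(y)$ defines a nonlinearity, with $f'=g'/\tau'$.

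For a real quadratic form $q(Z)=Z^T\mathcal HZ$ on $\R^4$, with $\mathcal H$ symmetric, put $\mathcal X_q=\mathbf J\mathcal H$, where $\mathbf J=\operatorname{diag}(\mathcal J,\mathcal J)$. Then \eqref{radial} becomes the Hamiltonian system $Z'=\mathcal X_{q_{\mathrm{free}}+q_g}Z$, with
\[
q_{\mathrm{free}}=\sum_\pm Z_\pm^T(m\sigma_3-E_\pm)Z_\pm,\qquad
q_g=-g\sum_\pm Z_\pm^T\sigma_3Z_\pm+\frac{g'}{4\omega_0\eta}\big((1,-\eta)(Z_++Z_-)\big)^2 .
\]
Its flow preserves the symplectic form $\Omega(X,Y)=X^T\mathbf JY$.

The free system has the solutions $a_\pm e^{\jj k_\pm y}$, where $a_\pm\in\C^4$ has only a $Z_\pm$ component, equal to $|\mu_\pm|^{-1/2}(1,-\jj\mu_\pm)^T$, and
\[
k_\pm=(E_\pm^2-m^2)^{1/2},\qquad\mu_\pm=\frac{k_\pm}{E_\pm+m}.
\]
Note that $k_+>k_->0$, $0<\mu_+<1$ and $\mu_-<0$. We introduce complex coordinates on $\R^4$ by $Z=\Re(A_+a_++A_-a_-)$. In these coordinates
\begin{equation}\label{omega}
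\Omega(X,Y)=\Im\big(\overline{A_+(X)}A_+(Y)\big)-\Im\big(\overline{A_-(X)}A_-(Y)\big),
\end{equation}
and the free flow $U(y)$ multiplies $A_\pm$ by $e^{\jj k_\pm y}$. The \emph{transfer matrix} $G[g]\in\Sp$ is defined by
\[
Z(y)=U(y)G[g]Z(0)\qquad\text{for large }y .
\]

\begin{lemma}[Prescribing the transfer matrix]\label{lem-control}
Let $G_0\in\Sp$, let $\mathbb D\subset\C$ be a closed disc centered at zero, and put $G_t=\exp(\mathcal X_{\Re(tA_+^2)})G_0$ for $t\in\mathbb D$. For each $\varepsilon>0$ there are walls $g_t$ with
\[
\sup_{t\in\mathbb D}|G[g_t]-G_t|<\varepsilon .
\]
They are smooth in $(t,y)$, coincide on $[0,1]$, and are supported in a common compact set.
\end{lemma}

\begin{proof}
Consider the two families of forms $\Re(bA_+^2)$ and $\Re(bA_+A_-)$, $b\in\C$. Up to nonzero factors, the Poisson brackets are
\begin{gather*}
\{A_+^2,\bar A_+^2\}=|A_+|^2,\qquad\{A_+A_-,\bar A_+\bar A_-\}=|A_+|^2-|A_-|^2,\\
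\{\bar A_+^2,A_+A_-\}=\bar A_+A_-,\qquad\{A_+A_-,\bar A_+A_-\}=A_-^2 .
\end{gather*}
With their conjugates and the original forms, these span all ten quadratic monomials. So the two families generate the Lie algebra of the connected group $\Sp$. By Chow's theorem \cite{Cho39}, every element of the group is a finite product of their exponentials. Fix a wall $g_*$ supported in $[0,1)$, and write
\[
G_t=\exp(\mathcal X_{q_d})\cdots\exp(\mathcal X_{q_1})\,G[g_*],
\]
where each $q_i$ belongs to one of the two families, $q_d=\Re(tA_+^2)$, and the other factors do not depend on $t$.

Next we realize each family as a mean value. Freeze $\eta=\eta_0$ and take $g=\Re(be^{-\jj Ky})$. A quadratic form in $U(y)Z$ contains only the frequencies $0$, $\pm2k_+$, $\pm2k_-$, $\pm(k_++k_-)$ and $\pm(k_+-k_-)$. Also
\[
2k_+>k_++k_->\max(2k_-,\,k_+-k_-).
\]
Therefore the mean in $y$ of $q_g(U(y)Z)$ is $\Re(b\gamma_1A_+^2)$ for $K=2k_+$, and is $\Re(b\gamma_2A_+A_-)$ for $K=k_++k_-$, where
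\[
\gamma_1=-\frac1{4\mu_+}\Big(1+\mu_+^2+\frac{\jj k_+(1+\jj\eta_0\mu_+)^2}{2\omega_0\eta_0}\Big),\qquad
\gamma_2=-\frac{\jj(k_++k_-)(1+\jj\eta_0\mu_+)(1+\jj\eta_0\mu_-)}{8\omega_0\eta_0|\mu_+\mu_-|^{1/2}} .
\]
Clearly $\gamma_2\ne0$, and $\Im\gamma_1\ne0$ because $0<\eta_0\mu_+<1$. So each $q_i$ is the mean obtained from some pair $(b_i,K_i)$, with $b_d=t/\gamma_1$.

Take $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$, and for small $\delta>0$ set
\[
g_t(y)=g_*(y)+\delta\sum_{i=1}^d\chi(\delta y-i)\Re(b_ie^{-\jj K_iy}).
\]
This is a wall. On $[1,\infty)$ we have $g_t=O(\delta)$. For large $C$, the right-hand side of \eqref{riccati} then has the sign $\pm$ at $\eta=\eta_0\pm C\delta$. Integrating from infinity, we get $|\eta-\eta_0|\le C\delta$ on $[1,\infty)$. In particular, the flow over $[0,1]$ converges to that of $g_*$ as $\delta\to0$.

For $y\ge1$, write $Z=U(y)\tilde Z$ and use the slow variable $y_1=\delta y\le d+1$. We obtain
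\[
\frac{d\tilde Z}{dy_1}=\Big(\sum_{i=1}^d\chi(y_1-i)\big(\mathcal X_{q_i}+\mathcal Y_i(y_1/\delta)\big)+O(\delta)\Big)\tilde Z,
\]
where the $\mathcal Y_i$ are trigonometric polynomials with zero mean. One integration by parts and Gronwall's inequality show that these terms change the flow by $O(\delta)$. Without them and the remainder, the flow is $\exp(\mathcal X_{q_d})\cdots\exp(\mathcal X_{q_1})$. All the bounds are uniform in $t$, so $G[g_t]\to G_t$ uniformly.
\end{proof}

In the core the mass will be close to $\omega_0$. Accordingly, put
\[
l^0_\pm=(E_\pm^2-\omega_0^2)^{1/2}=\big(\Lambda(\Lambda\pm2\omega_0)\big)^{1/2},\qquad
c_\pm=\frac{l^0_\pm}{E_\pm+\omega_0}\ne0 .
\]
Let $P_\pm(\theta_\pm)\in\R^4$ have only a $Z_\pm$ component, equal to $(\cos\theta_\pm,c_\pm\sin\theta_\pm)^T$. For $\theta=(\theta_+,\theta_-)$ define
\[
\mathcal F(\theta,G)=\det\big[GP_+(\theta_+),\,GP_-(\theta_-),\,a_+,\,a_-\big],\qquad
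\mathcal F_\pm=\p_{\theta_\pm}\mathcal F .
\]

\begin{lemma}[Choice of the wall]\label{lem-wall}
For each $\theta^0\in\R^2$ there are a disc $\mathbb D$ and walls $g_t$, $t\in\mathbb D$, as in Lemma~\ref{lem-control}, such that:
\begin{enumerate}
\item
the function $t\mapsto\mathcal F(\theta^0,G[g_t])$ has no zeros on $\p\mathbb D$ and has winding number one there;
\item
$\Im(\overline{\mathcal F_+}\mathcal F_-)\ne0$ at $(\theta^0,G[g_t])$ for all $t\in\mathbb D$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $X_\pm=GP_\pm(\theta_\pm)$, the determinant $\mathcal F$ is a nonzero constant times $\bar F$, where
\[
F=A_+(X_+)A_-(X_-)-A_+(X_-)A_-(X_+).
\]
Let $X_+^0$ and $X_-^0$ have the coordinates $(A_+,A_-)=(1,1)$ and $(e^{\jj\pi/4},e^{\jj\pi/4})$. They are linearly independent over $\R$, and $\Omega(X_+^0,X_-^0)=0$ by \eqref{omega}. The pair $P_\pm(\theta_\pm^0)$ has the same two properties. So there is $G_0\in\Sp$ with $G_0P_\pm(\theta^0_\pm)=X^0_\pm$, and then $F(\theta^0,G_0)=0$.

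The flow of $\Re(tA_+^2)$ is $\dot A_+=-\jj\bar t\bar A_+$, $\dot A_-=0$. Hence
\[
\overline{F(\theta^0,G_t)}=\sqrt2\,t+O(|t|^2).
\]

Now put $Y_\pm=G_0P_\pm'(\theta_\pm^0)$ and $\ell=A_+-A_-$. Since $G_0$ is symplectic, $\Omega(X^0_\pm,Y_\pm)=c_\pm\ne0$ and $\Omega(X^0_\mp,Y_\pm)=0$. By \eqref{omega}, $\Omega(X_+^0,Y)=\Im\ell(Y)$ and $\Omega(X_-^0,Y)=\Im(e^{-\jj\pi/4}\ell(Y))$. It follows that $\ell(Y_+)\in e^{\jj\pi/4}\R\setminus\{0\}$ and $\ell(Y_-)\in\R\setminus\{0\}$. Therefore, at $(\theta^0,G_0)$,
\[
\p_{\theta_+}F=e^{\jj\pi/4}\ell(Y_+)\in\jj\R\setminus\{0\},\qquad
\p_{\theta_-}F=-\ell(Y_-)\in\R\setminus\{0\}.
\]
So both assertions hold for the family $G_t$ on a small disc. They are stable under uniformly small perturbations of that family, and Lemma~\ref{lem-control} completes the proof.
\end{proof}

\subsection{Construction of solitary waves}

Choose a sequence $R_j\to\infty$ along which
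\begin{equation}\label{phases}
l^0_\pm R_j-(n-1)\pi/4\to\theta^0_\pm\pmod{2\pi}
\end{equation}
for some $\theta^0$, and fix the walls $g_t$ given by Lemma~\ref{lem-wall}. From now on all estimates are uniform in $t\in\mathbb D$.

Let $\operatorname{supp}g_t\subset[0,T)$, and normalize the corresponding profiles $\varphi_t$ by $\tau_t(T)=1$, $v_t>0$. Define $f_t$ by $f_t(\tau_t(y))=g_t(y)$, with $f_t=0$ for $\tau\le0$ and $f_t=m-\omega_0$ for $\tau\ge\tau_t(0)$. This function is smooth in $(t,\tau)$. It vanishes for $\tau\le1$ and is constant on a neighborhood of $[\tau_t(0),\infty)$. For $M$ near $\omega_0$ we take
\[
f=\frac{m-M}{m-\omega_0}\,f_t .
\]
Let $\omega$ be near $\omega_0$, let $R$ be large, and put $\varrho=1/R$. We solve \eqref{profile} in three regions.

\medskip\noindent{\bf The tail, $r\ge R+T$.}
Take the real decaying multiple of \eqref{bessel} with $E=\omega$ and mass $m$, normalized by $\tau(R+T)=1$, $v>0$. The ratio $u/v$ is close to $\eta_0$, so $\tau$ decreases by \eqref{tau}. Hence $f(\tau)=f'(\tau)=0$, and \eqref{profile} holds.

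\medskip\noindent{\bf The wall, $R\le r\le R+T$.}
Continue this solution of \eqref{profile} inwards. In the variable $y=r-R$, the equation and the data at $y=T$ are smooth in $(\varrho,\omega,M,t)$ up to $\varrho=0$. For $\varrho=0$ and $\omega=M=\omega_0$ the solution is $\varphi_t$. Thus $\eta_*=u(R)/v(R)$ is a smooth function of these parameters with values in $(0,1)$. Moreover, $f=m-M$ on a neighborhood of $[\tau(R),\infty)$.

\medskip\noindent{\bf The core, $r\le R$.}
Take \eqref{bessel} with $J_\nu$, $E=\omega$, mass $M$, and $k=\varkappa\varrho$, where $0<\varkappa<j_1$. We require that $k^2=E^2-M^2$ and that $u/v=\eta_*$ at $r=R$:
\begin{equation}\label{match}
\omega^2-M^2=\varkappa^2\varrho^2,\qquad
\frac{J_\nu(\varkappa)}{\varkappa J_{\nu+1}(\varkappa)}=\frac{\varrho}{(\omega+M)\eta_*}.
\end{equation}
On $[0,R]$ the function $v$ is positive and decreasing, and $u/v$ increases from $0$ to $\eta_*$ by \eqref{ml}. So $\tau$ decreases. The multiple of this solution that matches at $r=R$ therefore has $f(\tau)=m-M$ and $f'(\tau)=0$ on $[0,R]$, and it solves \eqref{profile}.

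\medskip

It remains to solve \eqref{match}. The left-hand side of the second equation is positive on $(0,j_1)$ and has a simple zero at $j_1$. That equation thus determines a smooth function $\varkappa=j_1+O(\varrho)$, with $\varkappa<j_1$ for $\varrho>0$. The first equation then determines $\omega$ as a smooth function of $(\varrho,M,t)$, with
\begin{equation}\label{branch}
\omega=M+\frac{j_1^2}{2MR^2}+O(R^{-3}),\qquad
\p_R\omega=-\frac{j_1^2}{MR^3}+O(R^{-4})\ne0 .
\end{equation}
For fixed $M$ and $t$, hence for a fixed nonlinearity, we have obtained solitary waves parametrized smoothly by $R$, or equivalently by $\omega$. Locally in $\omega$ they satisfy Part 1 of Theorem~\ref{thm-soler}.

By the implicit function theorem, for large $j$ there is $M_j(t)=\omega_0+O(R_j^{-2})$, continuous in $t$, such that $\omega=\omega_0$ when $R=R_j$ and $M=M_j(t)$.

\subsection{Bifurcation of the eigenvalue}

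Let $z$ be near $\Lambda$. The system \eqref{radial} decouples in the core and in the tail. Put
\[
l_\pm=(E_\pm^2-M^2)^{1/2},\qquad k_\pm=(E_\pm^2-m^2)^{1/2},\qquad
\theta_\pm=l_\pm R-(n-1)\pi/4,
\]
where the roots are positive for real $z$.

In the core, let $\tilde P_\pm$ be the regular solutions \eqref{bessel} with $E=E_\pm$ and $k=l_\pm$, multiplied by $R^\nu(\pi l_\pm R/2)^{1/2}$. At $r=R$ they are linear combinations of $e^{\jj\theta_\pm}$ and $e^{-\jj\theta_\pm}$, with coefficients smooth in $(\varrho,\omega,M,z)$.

In the tail, let $Q_\pm$ be the solutions \eqref{bessel} with $H^{(1)}_\nu$, $E=E_\pm$ and $k=k_\pm$. Normalize them so that at $r=R+T$ the first entry of the $Z_\pm$ component agrees with that of $a_\pm e^{\jj k_\pm T}$, and continue them to $r=R$ as solutions of \eqref{radial}. They decay exponentially for $\Im z>0$, since then $\Im k_\pm>0$. Define the Evans function
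\[
\mathcal E=\det\big[\tilde P_+,\tilde P_-,Q_+,Q_-\big]\Big|_{r=R}.
\]
It is holomorphic in $z$. A zero of $\mathcal E$ with $\Im z>0$ gives an eigenvalue $\jj\bar z$ of the linearization.

By construction $\mathcal E=\tilde{\mathcal F}(\theta;\varrho,\omega,M,z,t)$, where $\tilde{\mathcal F}$ is a trigonometric polynomial in $\theta$ whose coefficients are smooth up to $\varrho=0$. At $\varrho=0$, $\omega=M=\omega_0$ and $z=\Lambda$, its columns are $P_\pm(\theta_\pm)$ and $G[g_t]^{-1}a_\pm$. Since $\det G[g_t]=1$,
\[
\tilde{\mathcal F}(\theta;0,\omega_0,\omega_0,\Lambda,t)=\mathcal F(\theta,G[g_t]).
\]

Take $R=R_j$, $M=M_j(t)$ and $z=\Lambda$. Then $l_\pm=l^0_\pm+O(R_j^{-2})$, so $\theta\to\theta^0$ modulo $2\pi$ by \eqref{phases}. Thus $\mathcal E\to\mathcal F(\theta^0,G[g_t])$ uniformly on $\mathbb D$. By Part 1 of Lemma~\ref{lem-wall}, for large $j$ there is $t_j\in\mathbb D$ at which $\mathcal E=0$.

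Fix $t=t_j$ and $M=M_j(t_j)$. This fixes $f$. Along the family \eqref{branch}, $\mathcal E$ is a function of $(R,z)$ that vanishes at $(R_j,\Lambda)$. Since $R\,\p_R\omega\to0$, at this point we have
\[
\frac1{R_j}\p_z\mathcal E=\sum_\pm\frac{\Lambda\pm\omega_0}{l^0_\pm}\,\mathcal F_\pm+o(1),\qquad
\p_R\mathcal E=\sum_\pm l^0_\pm\,\mathcal F_\pm+o(1),
\]
with $\mathcal F_\pm$ evaluated at $(\theta^0,G[g_{t_j}])$. Consequently
\[
\frac1{R_j}\Im\big(\overline{\p_z\mathcal E}\,\p_R\mathcal E\big)
=-\frac{2\omega_0\Lambda^2}{l^0_+l^0_-}\,\Im\big(\overline{\mathcal F_+}\mathcal F_-\big)+o(1).
\]
By Part 2 of Lemma~\ref{lem-wall} and the compactness of $\mathbb D$, this is nonzero for large $j$. Fix such a $j$. Then $\p_z\mathcal E\ne0$, and the implicit function theorem gives a smooth curve of zeros $z(R)$ with
\[
z(R_j)=\Lambda,\qquad\Im z'(R_j)=-\Im\big(\p_R\mathcal E/\p_z\mathcal E\big)\ne0 .
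\]

Set $\lambda=\jj\bar z$, and use $\omega$ as the parameter, as \eqref{branch} allows. Since $\Re\lambda=\Im z$, we have $\lambda(\omega_0)=\jj\Lambda$ and $\Re\lambda'(\omega_0)\ne0$, and $\lambda(\omega)$ is an eigenvalue whenever $\Re\lambda(\omega)>0$. Finally, $\jj\Lambda$ is not an eigenvalue at $\omega_0$, by (F4). This completes the proof of Theorem~\ref{thm-soler}.\qed

\begin{thebibliography}{CGG14}

\bibitem[Agm75]{Agm75}
S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2} (1975), 151--218.

\bibitem[BC16]{BC16}
N.~Boussa\"{\i}d and A.~Comech, \emph{On spectral stability of the nonlinear Dirac equation}, J. Funct. Anal. {\bf 271} (2016), 1462--1524; arXiv:1211.3336.

\bibitem[BC19]{BC19}
N.~Boussa\"{\i}d and A.~Comech, \emph{Spectral stability of small amplitude solitary waves of the Dirac equation with the Soler-type nonlinearity}, J. Funct. Anal. {\bf 277} (2019), 108289; arXiv:1705.05481.

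\bibitem[BC21]{BC21}
N.~Boussa\"{\i}d and A.~Comech, \emph{Virtual levels and virtual states of linear operators in Banach spaces. Applications to Schr\"odinger operators}, arXiv:2101.11979.

\bibitem[BkC12]{BkC12}
G.~Berkolaiko and A.~Comech, \emph{On spectral stability of solitary waves of nonlinear Dirac equation in 1D}, Math. Model. Nat. Phenom. {\bf 7} (2012), 13--31.

\bibitem[BPZ98]{BPZ98}
I.~V. Barashenkov, D.~E. Pelinovsky, and E.~V. Zemlyanaya, \emph{Vibrations and oscillatory instabilities of gap solitons}, Phys. Rev. Lett. {\bf 80} (1998), 5117--5120.

\bibitem[CGG14]{CGG14}
A.~Comech, M.~Guan, and S.~Gustafson, \emph{On linear instability of solitary waves for the nonlinear Dirac equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 31} (2014), 639--654.

\bibitem[Cho39]{Cho39}
W.-L. Chow, \emph{\"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung}, Math. Ann. {\bf 117} (1939), 98--105.

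\bibitem[CPV05]{CPV05}
S.~Cuccagna, D.~Pelinovsky, and V.~Vougalter, \emph{Spectra of positive and negative energies in the linearized NLS problem}, Comm. Pure Appl. Math. {\bf 58} (2005), 1--29.

\bibitem[Doi96]{Doi96}
S.~Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations {\bf 21} (1996), 163--178.

\bibitem[EGG19]{EGG19}
M.~B. Erdo\u{g}an, M.~Goldberg, and W.~R. Green, \emph{Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions}, Comm. Math. Phys. {\bf 367} (2019), 241--263; arXiv:1706.05257.

\bibitem[HM13]{HM13}
G.~I. Hagstrom and P.~J. Morrison, \emph{Continuum Hamiltonian Hopf bifurcation II}, arXiv:1308.6161.

\bibitem[HP76]{HP76}
G.~N. Hile and M.~H. Protter, \emph{Unique continuation and the Cauchy problem for first order systems of partial differential equations}, Comm. Partial Differential Equations {\bf 1} (1976), 437--465.

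\bibitem[Jen80]{Jen80}
A.~Jensen, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions. Results in $L^2(\R^m)$, $m\ge5$}, Duke Math. J. {\bf 47} (1980), 57--80.

\bibitem[Jer86]{Jer86}
D.~Jerison, \emph{Carleman inequalities for the Dirac and Laplace operators and unique continuation}, Adv. in Math. {\bf 62} (1986), 118--134.

\bibitem[JKC26]{JKC26}
L.~A. Jacobs, A.~Khare, and F.~Cooper, \emph{Stability of solitary waves in the generalized massive Thirring model}, arXiv:2612.03044.

\bibitem[KS03]{KS03}
M.~Klaus and J.~K. Shaw, \emph{On the eigenvalues of Zakharov--Shabat systems}, SIAM J. Math. Anal. {\bf 34} (2003), 759--773.

\bibitem[Sol70]{Sol70}
M.~Soler, \emph{Classical, stable, nonlinear spinor field with positive rest energy}, Phys. Rev. D {\bf 1} (1970), 2766--2769.

\bibitem[SW58]{SW58}
E.~M. Stein and G.~Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. {\bf 7} (1958), 503--514.

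\bibitem[Wat44]{Wat44}
G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
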